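# Existence and uniqueness of greedy bases in rearrangement invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which Orlicz and Lorentz function spaces on $[0,1]$ have a greedy basis. The spaces $L_{p,q}$ with $p\ne q$ and $L^p(\log L)^a$ with $a\neq0$ have none, but some Orlicz and Lorentz spaces other than $L_p$ do have one. These results follow from a structure theorem for arbitrary unconditional bases of rearrangement invariant spaces. The same framework shows that the Lorentz sequence spaces $d(\omega,q)$ have a unique greedy basis. It also answers the main open question of Albiac, Ansorena, Dilworth and Kutzarova.

## 1. Introduction

All spaces are real. By Konyagin and Temlyakov [KT], a semi-normalized basis $(f_n)$ is *greedy* if and only if it is unconditional and *democratic*. The latter means that $\|\sum_{n\in A}f_n\|\approx\psi(|A|)$ for finite sets $A$ and some function $\psi$, called the *fundamental function* of the basis.

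### Previous results

The Haar system is greedy in $L_p$ for $1<p<\infty$ [T]. Wojtaszczyk [W] proved that it is greedy in no other rearrangement invariant (r.i.) space on $[0,1]$. The failure of democracy for wavelets in Orlicz and Lorentz spaces was quantified in [GHM, HMN].

These results concern particular bases. The survey [AAT] asks whether r.i. spaces other than $L_p$ have *some* greedy basis, and proposes Orlicz spaces as the first case. An abstract example is available: Pełczyński's universal space has a symmetric basis and is isomorphic to an r.i. space [LT2, §2.g]. For other classical families, existence has been decided for Besov-type sums [DFOS, S] and certain Nakano spaces [AADK].

Uniqueness was first studied in [AADK]. That paper proves it for certain Orlicz sequence spaces near $\ell_1$ or $\ell_2$, and for separable Marcinkiewicz spaces under regularity and submultiplicativity assumptions. See also the account in [An]. Its "main unanswered question", Problem 1.3, is whether a space can have a non-symmetric greedy basis, unique up to permutation, without having a unique unconditional basis up to permutation.

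### New results

Let $X$ be a separable r.i. space on $[0,1]$, and put $\varphi(t)=\|\chi_{[0,t]}\|_X$, with $\varphi(1)=1$. Let $\mathcal D_j$ be the set of dyadic intervals of length $2^{-j}$, and let $\mathcal D=\bigcup_{j\ge0}\mathcal D_j$. Write $h_I$ for the Haar function with $|h_I|=\chi_I$, and put $\tilde h_I=h_I/\|h_I\|_X$.

Call $S\subset\mathcal D$ **thick** if $\sum_{I\in S}|I|=\infty$. Call $X$ **exceptional** if $(h_I)_{I\in\mathcal D}$ is equivalent to a sequence of disjointly supported functions in $X$. This is the customary exceptional case in the isomorphic theory of r.i. spaces [JMST]. Among separable Orlicz and Lorentz spaces, only $L_2$ is exceptional (Lemma 7).

**Theorem A.** *Let $X$ be a separable, non-exceptional r.i. space on $[0,1]$.*

1. *For every normalized unconditional basis $(f_n)$ of $X$ there are a thick set $S$ and an injection $\sigma:S\to\mathbb N$ such that*
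$$\Big\|\sum_{I\in A}f_{\sigma(I)}\Big\|\approx\Big\|\sum_{I\in A}\tilde h_I\Big\|\qquad(A\subset S\text{ finite}).$$
2. *$X$ has a greedy basis with fundamental function $\psi$ if and only if its Boyd indices are nontrivial and, for some thick $S$, the family $(\tilde h_I)_{I\in S}$ is democratic with fundamental function $\psi$.*

The "if" part of (2) also holds for exceptional spaces. We do not claim the converse for them.

By a *Lorentz space with exponent $q\in[1,\infty)$* we mean an r.i. space whose norm is equivalent to $(\int_0^1 (f^*)^q\omega)^{1/q}$ for an integrable weight $\omega$. For Orlicz and Lorentz spaces, the criterion in Theorem A becomes the divergence of a series. Put
$$\rho_j(N)=\frac{\varphi(N2^{-j})}{\varphi(2^{-j})}\qquad(0\le N\le2^j).$$
Given $\psi:\mathbb N\to(0,\infty)$ and $C\ge1$, let $M_j$ be the largest $M\in\{0,\dots,2^j\}$ such that
$$C^{-1}\psi(N)\le\rho_j(N)\le C\psi(N)\qquad(1\le N\le M).$$
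Call $\psi$ **admissible** if $\sum_j2^{-j}M_j=\infty$ for some $C$.

**Theorem B.** *An Orlicz space on $[0,1]$ has a greedy basis if and only if it is reflexive and some $\psi$ is admissible. In that case the admissible functions are exactly the fundamental functions of its greedy bases.*

*A Lorentz space with exponent $q$ has a greedy basis if and only if its Boyd indices are nontrivial and $\psi(N)=N^{1/q}$ is admissible.*

Let $\log^{(k)}$ denote the $k$-fold iterated logarithm. Let $\log^*t$ be the number of applications of $\log_2$ needed to bring $t$ to a value at most $1$.

**Corollary C.** *Let $1<p<\infty$.*

1. *$L_{p,q}[0,1]$ has no greedy basis if $1\le q<\infty$ and $q\ne p$.*
2. *If $\Phi(t)\approx t^p(\log^{(k)}t)^a$ at infinity, with $k\ge1$ and $a\ne0$, then $L_\Phi[0,1]$ has no greedy basis.*
3. *If $\Phi(t)\approx t^p\log^*t$ at infinity, then $L_\Phi[0,1]$ has a greedy basis. So does the Lorentz space with exponent $p$ and weight $1+\log^*(1/t)$.*
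4. *For every $r\in(p,\infty)$, some Orlicz space with Boyd indices $p$ and $r$ has a greedy basis.*

Our last theorem concerns uniqueness.

**Theorem D.** *Let $\omega\in c_0\setminus\ell_1$ be positive and nonincreasing, with partial sums $s=(s_n)$. Each of the following spaces has a unique greedy basis up to equivalence:*

1. *the Lorentz sequence spaces $d(\omega,q)$ and $\ell_{p,q}$, where $1\le q<\infty$, $1<p<\infty$ and $p\neq q$;*
2. *the separable Marcinkiewicz space $m_s^0$;*
3. *every Orlicz sequence space $\ell_\Phi\ne\ell_q$ with $\Phi$ regularly varying at $0$ of index $q\in[1,\infty)$.*

*Moreover, for $1<q<r<p<\infty$, the space $\ell_{p,q}\oplus\ell_{p,r}$ has a unique greedy basis up to equivalence and permutation. This basis is not symmetric, and the space has a normalized unconditional basis that is not democratic.*

The last assertion answers [AADK, Problem 1.3] affirmatively.

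## 2. Preliminaries

For separable r.i. $X$, the dual $X^*$ is the Köthe dual, and $\|\chi_A\|_{X^*}=|A|/\varphi(|A|)$. Both norms dominate the $L_1$ norm. The function $\varphi$ is nondecreasing, $\varphi(t)/t$ is nonincreasing, and $\varphi(0+)=0$. In particular, $\varphi$ is subadditive.

We use the following standard facts from [LT2].

**(F1)** (Krivine; Theorem 1.f.14.) Every bounded operator $T$ between Banach lattices satisfies
$$\Big\|\Big(\sum|Tx_i|^2\Big)^{1/2}\Big\|\le K_G\|T\|\,\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|.$$

**(F2)** (§§2.b–2.c.) A separable r.i. space has an unconditional basis if and only if its Haar basis is unconditional, and this holds if and only if its Boyd indices are nontrivial. For Orlicz spaces this is equivalent to reflexivity. Nontrivial indices give $c,\tau>0$ with
$$\varphi(st)\ge cs^\tau\varphi(t)\qquad(1\le s\le1/t).\tag{1}$$

**(F3)** (Proposition 2.d.5.) Suppose $X$ has nontrivial Boyd indices. A complemented subspace of $X$ that contains a complemented copy of $X$ is isomorphic to $X$.

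**(F4)** (§2.a.) Conditional expectations are contractions on $X$ and $X^*$. If $f,g\ge0$ are simple and $\int(f-t)_+\le\int(g-t)_+$ for all $t\ge0$, then $\|f\|_X\le\|g\|_X$.

### Models of a basis

Let $Z$ be either a separable r.i. space or a sequence space whose unit vectors form a 1-unconditional basis. In the second case, integrals are sums.

The *coefficient lattice* $Y$ of an unconditional basic sequence $(y_n)$ has norm $\|a\|_Y=\sup_\pm\|\sum\pm a_ny_n\|$. Given nonnegative $u_n\in Z$ and $v_n\in Z^*$, put
$$U(a)=\Big(\sum a_n^2u_n^2\Big)^{1/2},\qquad V(b)=\Big(\sum b_n^2v_n^2\Big)^{1/2}$$
for finitely supported $a,b$. We call $(u_n,v_n)$ a **model** of $(y_n)$ in $Z$ if, for some $C$,
$$\|U(a)\|_Z\le C\|a\|_Y,\qquad\|V(b)\|_{Z^*}\le C\|b\|_{Y^*},\qquad\inf_n\int u_nv_n>0.$$
This notion and the next lemma follow the approach of Casazza and Kalton [CK] to complemented unconditional sequences.

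**Lemma 1.** *Let $(u_n,v_n)$ be a model. If $\int_{A_n}u_nv_n\ge\eta>0$ for all $n\in\operatorname{supp}a$, then*
$$\frac\eta C\|a\|_Y\le\Big\|\Big(\sum a_n^2u_n^2\chi_{A_n}\Big)^{1/2}\Big\|_Z\le C\|a\|_Y.$$
*The same holds with $v_n,Y^*,Z^*$ in place of $u_n,Y,Z$.*

*Proof.* The upper bound is clear. For $b$ supported in $\operatorname{supp}a$, Cauchy–Schwarz gives
$$\eta\sum|a_nb_n|\le\int\Big(\sum a_n^2u_n^2\chi_{A_n}\Big)^{1/2}V(b).$$
Take the supremum over $\|b\|_{Y^*}\le1$. The dual statement is proved in the same way. ∎

Let $(f_n)$ be an unconditional basis of $Z$ with biorthogonal functions $(g_n)$, and let $T:Y\to Z$ be the isomorphism $a\mapsto\sum a_nf_n$. Since $\int|f_ng_n|\ge1$, applying (F1) to $T$ and $(T^{-1})^*$ shows that
$$u_n=|f_n|,\qquad v_n=\frac{|g_n|}{\int|f_ng_n|}$$
is a model. We call it the **canonical model**. We write $w_n=u_nv_n$, and let $\mu_n$ be the probability measure with density $w_n$.

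Suppose that $x_i\in Z$ and $x_i^*\in Z^*$, and that the finitely supported sequences $a^i,b^i$ satisfy $|a_n^i|\le|\langle x_i,g_n\rangle|$ and $|b_n^i|\le|\langle f_n,x_i^*\rangle|$. Then, in the canonical model,
$$\begin{aligned}
\Big\|\Big(\sum_iU(a^i)^2\Big)^{1/2}\Big\|_Z&\lesssim\Big\|\Big(\sum_i|x_i|^2\Big)^{1/2}\Big\|_Z,\\
\Big\|\Big(\sum_iV(b^i)^2\Big)^{1/2}\Big\|_{Z^*}&\lesssim\Big\|\Big(\sum_i|x_i^*|^2\Big)^{1/2}\Big\|_{Z^*}.
\end{aligned}\tag{2}$$
Indeed, the first function on the left is $U(a)$ for $a=(\sum_i|a^i|^2)^{1/2}$, and (F1) applied to $T^{-1}$ bounds $\|a\|_Y$. The second estimate uses $T^*$.

### Sums with constant coefficients

Put $H_j=1/\varphi(2^{-j})$.

**Lemma 2.** *Suppose $X$ has nontrivial Boyd indices. For finitely many sets $E_j\subset[0,1]$, the norms of*
$$\max_jH_j\chi_{E_j},\qquad\Big(\sum_jH_j^2\chi_{E_j}\Big)^{1/2},\qquad\sum_jH_j\chi_{E_j}$$
*are equivalent. Up to constants depending only on $X$, they are determined by the measures $|E_j|$.*

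*Proof.* By (1), $\sum_{i\le j}H_i\lesssim H_j$, so the three functions are pointwise equivalent. If $|E'_j|=|E_j|$ for all $j$, then for $t\ge0$,
$$\int\Big(\max_jH_j\chi_{E_j'}-t\Big)_+\le\sum_j(H_j-t)_+|E_j|\le\int\Big(\sum_jH_j\chi_{E_j}-t\Big)_+.$$
Apply (F4), and then interchange the two families. ∎

By Lemma 1 for the Haar basis, $\|\sum_{I\in A}\tilde h_I\|$ is equivalent to these norms with $E_j=\bigcup(A\cap\mathcal D_j)$. Thus, up to constants, it depends only on the cardinalities $|A\cap\mathcal D_j|$.

## 3. Proof of Theorem A(1)

Fix a normalized unconditional basis $(f_n)$ of a non-exceptional space $X$, together with its canonical model. Implicit constants may depend on $X$ and on the basis. By (F2), the Boyd indices are nontrivial. Since $L_2$ is exceptional, $X\ne L_2$.

We classify the densities $w_n$ according to whether much of their mass lies at a single height. If there are enough densities of this kind, they give the required subfamily. Otherwise we move a copy of the Haar system onto disjoint sets, which is a contradiction.

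### 3.1. Flat indices

Let $\alpha_n$ and $\beta_n$ be the least numbers with
$$\mu_n(w_n\le\alpha_n)\ge\tfrac13,\qquad\mu_n(w_n\le\beta_n)\ge\tfrac23.$$
Each of the sets
$$L_n=\{w_n\le\alpha_n\},\qquad Q_n=\{\alpha_n\le w_n\le\beta_n\},\qquad\{w_n\ge\beta_n\}$$
has $\mu_n$-measure at least $1/3$. Since $\mu_n(L_n)\le\alpha_n$, we have $\alpha_n\ge1/3$.

The *level* of $n$ is the integer $j\ge0$ with $2^j\le3\alpha_n<2^{j+1}$. For $K\in\{1,2,4,\dots\}$, call $n$ **$K$-flat** if $\beta_n\le K\alpha_n$.

**Lemma 3.** *Let $n$ be $K$-flat of level $j$, and let $A\subset Q_n$ satisfy $\mu_n(A)\ge1/6$. There is $A'\subset A$ such that*
$$|A'|=\frac{2^{-j}}{8K},\qquad\mu_n(A')\ge\frac1{24K},$$
*and on $A'$ we have $u_n\approx_KH_j$ and $v_n\approx_K2^j/H_j$.*

*Proof.* On $A$ we have $w_n\approx_K2^j$, so $|A|\approx_K2^{-j}$. Therefore
$$\int_Au_n\,d\mu_n\le\beta_n\frac{|A|}{\varphi(|A|)}\lesssim_KH_j,\qquad\int_Av_n\,d\mu_n\lesssim\beta_n\varphi(|A|)\lesssim_K\frac{2^j}{H_j}.$$
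By Markov's inequality, the required upper bounds for $u_n$ and $v_n$ hold on a subset of $A$ of $\mu_n$-measure at least $1/12$. The lower bounds follow there from $u_nv_n\ge2^j/3$.

This subset has Lebesgue measure at least $1/(12\beta_n)\ge2^{-j}/(8K)$. Shrink it to a set $A'$ of measure exactly $2^{-j}/(8K)$. Then $\mu_n(A')\ge\alpha_n|A'|\ge1/(24K)$. ∎

Fix $K$ and $j$. Choose successively, for as long as possible, distinct $K$-flat indices $n$ of level $j$ and pairwise disjoint sets $A_n\subset Q_n$ with $\mu_n(A_n)\ge1/6$. The process stops because $|A_n|\gtrsim_K2^{-j}$.

Let $B_{K,j}$ be the set of chosen indices, and let $E_{K,j}$ be the union of the chosen sets. Then
$$|E_{K,j}|\le3\cdot2^{-j}|B_{K,j}|,\qquad\mu_n(E_{K,j})\ge\tfrac16\ \text{ for every $K$-flat $n$ of level $j$}.\tag{3}$$
For an unchosen $n$, the second inequality holds because otherwise we could choose $Q_n\setminus E_{K,j}$.

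Suppose that $\sum_j2^{-j}|B_{K,j}|=\infty$ for some $K$, and write $8K=2^d$. For each $j$, Lemma 3 gives disjoint sets $A_n'$, $n\in B_{K,j}$, of measure $2^{-j-d}$, on which $u_n\approx_KH_{j+d}$.

Let $S$ contain exactly $|B_{K,j}|$ intervals of $\mathcal D_{j+d}$ for each $j$, and let $\sigma$ map these intervals onto $B_{K,j}$. The set $S$ is thick. Lemma 1 with the sets $A_n'$, followed by Lemma 2, gives the conclusion of Theorem A(1).

It remains to derive a contradiction from the assumption
$$\sum_j2^{-j}|B_{K,j}|<\infty\quad\text{for every }K.\tag{4}$$

### 3.2. Compression

Call $R\subset\mathbb N$ **Hilbertian** if $\|a\|_2\lesssim_R\|a\|_Y$ and $\|a\|_2\lesssim_R\|a\|_{Y^*}$ for all finitely supported $a$ with support in $R$. Adding finitely many indices preserves this property.

For fixed $K$ and $j_0$, the $K$-flat indices of level at most $j_0$ form a Hilbertian set. Indeed, Lemma 3 bounds $\int u_n$ and $\int v_n$ from below on this set. Minkowski's inequality gives
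$$\Big(\sum a_n^2\Big(\int u_n\Big)^2\Big)^{1/2}\le\int U(a)\lesssim\|a\|_Y,$$
and likewise for $V$.

The next lemma is the main step. Its constants do not depend on $\varepsilon$.

**Lemma 4.** *Assume (4). For every $\varepsilon>0$ there is a Hilbertian set $R$ with the following property.*

*Let $a,b\ge0$ be supported in a finite set $F$ disjoint from $R$, with $\sum a_nb_n=1$. Then there are $a',b'\ge0$ supported in some $F'\subset F$, and sets $E,G\subset[0,1]$, such that:*

1. *$\sum a_n'b_n'\ge1/8$ and $|E|\le\varepsilon$;*
2. *$\mu_n(E)\ge1/6$ and $\mu_n(G)\ge1/6$ for every $n\in F'$;*
3. *$U(a')\le10\,U(a)$ and $V(b')\le10\,V(b)$ on $G$.*

*Proof.* Choose $K>256/\varepsilon$. By (3) and (4), there is $j_0$ with $\sum_{j>j_0}|E_{K,j}|\le\varepsilon$. Let $R$ consist of the $K$-flat indices of level at most $j_0$. Put $p_n=a_nb_n$.

Suppose first that the $K$-flat indices in $F$ carry at least half of $\sum p_n$. Let $F'$ be the set of these indices, and let $a',b'$ be the restrictions of $a,b$ to $F'$. By (3), we may take $E=\bigcup_{j>j_0}E_{K,j}$ and $G=[0,1]$.

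Otherwise, let $\Lambda$ be the set of indices with $p_n>0$ that are not $K$-flat. Then $1/2\le\sum_\Lambda p_n\le1$. In the rest of the proof, indices range over $\Lambda$.

Let $\xi_n$ be independent $\{0,1\}$-valued random variables with means $t_n=\min(1,p_n\alpha_n)$, and put $\theta_n=\xi_n/t_n$. Then
$$\mathbb E\theta_n=1,\qquad\mathbb E\theta_n\theta_m=1\ \ (n\ne m),\qquad\mathbb E\theta_n^2\le1+\frac1{p_n\alpha_n}.\tag{5}$$
With the convention $0/0=0$, define
$$s_n=\frac{a_n^2u_n^2}{U(a)^2}+\frac{b_n^2v_n^2}{V(b)^2},\qquad\Theta=\sum_n\theta_ns_n,\qquad G=\{\Theta\le100\}.$$
We have $\sum s_n\le2$ pointwise, and $w_n\le\alpha_n$ on $L_n$. Hence (5) gives
$$\mathbb E\sum_n\theta_np_n\int_{L_n}\Theta\,d\mu_n\le2\sum_np_n+\sum_n\int_{L_n}s_n\frac{w_n}{\alpha_n}\le4.\tag{6}$$

Call $n$ *good* if $\mu_n(G)\ge1/6$. This is a random property. If $n$ is not good, then $\mu_n(L_n\setminus G)\ge1/6$, so $\int_{L_n}\Theta\,d\mu_n\ge16$. By (6), the variable
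$$W=\sum_{n\text{ good}}\theta_np_n$$
therefore satisfies $\mathbb EW\ge\frac12-\frac14=\frac14$. By (5),
$$\mathbb EW^2\le\mathbb E\Big(\sum_n\theta_np_n\Big)^2\le1+\sum_n\frac{p_n}{\alpha_n}\le4.$$
Cauchy–Schwarz now gives $\frac14\le\frac18+2\,\mathbb P(W\ge\frac18)^{1/2}$. Thus $\mathbb P(W\ge1/8)\ge1/256$.

Put $E=\bigcup_{\xi_n=1}\{w_n\ge\beta_n\}$. Since $|\{w_n\ge\beta_n\}|\le1/\beta_n$,
$$\mathbb E|E|\le\sum_np_n\frac{\alpha_n}{\beta_n}\le\frac1K.$$
So $\mathbb P(|E|>\varepsilon)<1/256$, and there is an outcome with $W\ge1/8$ and $|E|\le\varepsilon$.

Fix this outcome. Let $F'$ consist of the good indices with $\xi_n=1$. On $F'$ put $a_n'=\sqrt{\theta_n}\,a_n$ and $b_n'=\sqrt{\theta_n}\,b_n$. Properties 1 and 2 hold by construction. Property 3 follows from $U(a')^2\le\Theta\,U(a)^2$ and $V(b')^2\le\Theta\,V(b)^2$. ∎

### 3.3. Hilbertian sets can be avoided

**Lemma 5.** *If $R$ is Hilbertian, then*
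$$\lim_{m\to\infty}\sum_{I\in\mathcal D_m}\sum_{n\in R}|\langle h_I,g_n\rangle\langle f_n,h_I\rangle|=0.$$

*Proof.* The operators $Af=(\langle f,g_n\rangle)_{n\in R}$ and $Bg=(\langle f_n,g\rangle)_{n\in R}$ are bounded from $X$ and $X^*$, respectively, into $\ell_2$. Rescale them to have norm at most one. For $I\in\mathcal D_m$ put
$$x_I=2^{m/2}\|Ah_I\|_2,\qquad y_I=2^{m/2}\|Bh_I\|_2.$$
It suffices to show that the average of $x_Iy_I$ over $\mathcal D_m$ tends to zero.

Averaging $\|A\sum\pm c_Ih_I\|_2^2$ over signs, and doing the same for $B$, gives
$$2^{-m}\sum c_I^2x_I^2\le\Big\|\sum c_I\chi_I\Big\|_X^2,\qquad2^{-m}\sum c_I^2y_I^2\le\Big\|\sum c_I\chi_I\Big\|_{X^*}^2.\tag{7}$$
In particular, $x_Iy_I\le1$, and the averages of $x_I^2$ and $y_I^2$ are at most one.

Suppose that the average of $x_Iy_I$ is at least $\eta>0$ for infinitely many $m$. For each such $m$, a proportion at least $\eta/2$ of the intervals satisfy $x_Iy_I\ge\eta/2$. Discard those for which $x_I^2$ or $y_I^2$ exceeds $8/\eta$. A proportion at least $\eta/4$ remains, and on these intervals both $x_I$ and $y_I$ are bounded below in terms of $\eta$.

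Every $\mathcal D_m$-measurable function is a sum of at most $\lceil4/\eta\rceil$ disjoint pieces, each of which can be rearranged onto the remaining intervals. So (7) gives
$$\|f\|_2\lesssim_\eta\|f\|_X,\qquad\|f\|_2\lesssim_\eta\|f\|_{X^*}$$
for all dyadic step functions $f$. By duality and (F4), the second inequality implies $\|f\|_X\lesssim_\eta\|f\|_2$ for these functions. Hence $X=L_2$, a contradiction. ∎

### 3.4. A disjoint copy of the Haar system

Assume (4). Enumerate $\mathcal D$ generation by generation. We construct functions $k_J$ inductively, with $|k_J|=\chi_{\Omega_J}$. Here $\Omega_J$ is a finite union of dyadic intervals, $|\Omega_J|=|J|$, and $\Omega_{[0,1)}=[0,1)$.

At the step for $J$, fix a number $\varepsilon_J>0$, to be specified below in terms of the earlier steps. Take the set $R$ given by Lemma 4 for $\varepsilon_J$. Enlarge it by the finite sets $F_{J'}$ chosen at earlier steps.

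For large $m$, the set $\Omega_J$ is a union of intervals of $\mathcal D_m$. By Lemma 5 and averaging over signs, we can choose $m$ and
$$k_J=\sum_{I\in\mathcal D_m,\ I\subset\Omega_J}\pm h_I\qquad\text{with}\qquad\sum_{n\in R}\langle k_J,g_n\rangle\langle f_n,k_J\rangle\le\frac{|J|}4.$$
For the two halves $J^\pm$ of $J$, set $\Omega_{J^\pm}=\{k_J=\pm1\}$. The resulting family $(k_J)$ has the same joint distribution as $(h_J)$.

The corresponding sum over all $n$ equals $\int k_J^2=|J|$. Hence there is a finite set $F_J$, disjoint from $R$, with
$$\sum_{n\in F_J}|\langle k_J,g_n\rangle\langle f_n,k_J\rangle|\ge\frac{|J|}2.$$
We can therefore choose $a^J,b^J\ge0$ supported in $F_J$ such that
$$a_n^J\le|\langle k_J,g_n\rangle|,\qquad b_n^J\le\frac2{|J|}|\langle f_n,k_J\rangle|,\qquad\sum_na_n^Jb_n^J=1.$$
Apply Lemma 4 to this pair. Call the resulting sequences $\hat a^J,\hat b^J$ and the resulting sets $E_J,G_J$. Put
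$$z_J=U(\hat a^J)\chi_{E_J},\qquad z_J^*=V(\hat b^J)\chi_{E_J}.$$
By Cauchy–Schwarz,
$$\int z_Jz_J^*\ge\sum_n\hat a_n^J\hat b_n^J\,\mu_n(E_J)\ge\frac1{48}.\tag{8}$$

Choose $\delta_J\in(0,1)$ such that $\int_Az_Jz_J^*\le1/96$ whenever $|A|\le\delta_J$. We can now specify the numbers $\varepsilon_J$. At step number $i$, take $2^{-i}$ times the minimum of $1$ and all earlier $\delta$'s. This completes the construction.

Let $Y_h$ be the coefficient lattice of $(h_J)_{J\in\mathcal D}$. We claim that $(z_J,z_J^*)$ is a model of $(h_J)$. The sets $F_J$ are disjoint, so for finitely supported $c$,
$$\begin{aligned}
\Big\|\Big(\sum c_J^2z_J^2\Big)^{1/2}\Big\|_X
&\lesssim\Big\|\sum c_J\hat a^J\Big\|_Y\\
&\lesssim\Big\|\Big(\sum c_J^2U(\hat a^J)^2\chi_{G_J}\Big)^{1/2}\Big\|_X&&\text{by Lemma 1}\\
&\le10\Big\|\Big(\sum c_J^2U(a^J)^2\Big)^{1/2}\Big\|_X&&\text{by Lemma 4}\\
&\lesssim\Big\|\Big(\sum c_J^2k_J^2\Big)^{1/2}\Big\|_X&&\text{by (2)}\\
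&=\Big\|\Big(\sum c_J^2\chi_J\Big)^{1/2}\Big\|_X\lesssim\|c\|_{Y_h}.
\end{aligned}$$
The last inequality uses the canonical model $(\chi_J,\chi_J/|J|)$ of the Haar system. The same chain on the dual side gives
$$\Big\|\Big(\sum c_J^2(z_J^*)^2\Big)^{1/2}\Big\|_{X^*}\lesssim\Big\|\Big(\sum c_J^2|J|^{-2}\chi_J\Big)^{1/2}\Big\|_{X^*}\lesssim\|c\|_{Y_h^*}.$$
Together with (8), this proves the claim.

Let $A_J$ be $E_J$ with all later sets $E_{J'}$ removed. The sets $A_J$ are pairwise disjoint. The removed sets have total measure at most $\delta_J$, so $\int_{A_J}z_Jz_J^*\ge1/96$. By Lemma 1, the disjoint sequence $(z_J\chi_{A_J})$ is equivalent to $(h_J)$.

Thus $X$ is exceptional. This contradiction proves Theorem A(1). ∎

## 4. Proof of Theorem A(2)

Necessity follows from (F2) and part (1).

For sufficiency, let $S$ be thick and democratic, and put $N_j=|S\cap\mathcal D_j|$. By Lemma 2, we may replace $S$ by any family with the same numbers $N_j$.

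Lay $N_j$ intervals of length $2^{-j}$ end to end on $[0,\infty)$, starting at $0$ and proceeding in order of increasing $j$. They cover the half-line because $S$ is thick. Each is dyadic, since its left endpoint is a multiple of its length. Reduce them modulo one. The resulting intervals are distinct because $N_j\le2^j$. Take them as the new family $S$.

The intervals coming from $[i,i+1)$ form a partition $\mathcal P_i$ of $[0,1)$. Every interval of $\mathcal P_{i+2}$ is strictly shorter than every interval of $\mathcal P_i$, since otherwise some $N_j$ would exceed $2^j$.

We can therefore use the construction of Gamlen and Gaudet [GG]. Start with $\Omega_{[0,1)}=[0,1)$, and for $J\in\mathcal D_m$ put
$$k_J=\sum_{I\in\mathcal P_{2m},\ I\subset\Omega_J}h_I,\qquad\Omega_{J^\pm}=\{k_J=\pm1\}.$$
The family $(k_J)$ has the same joint distribution as $(h_J)$. The closed span of $1$ and the $k_J$ is thus isometric to $X$. It is complemented by the conditional expectation onto the $\sigma$-algebra generated by the sets $\Omega_J$.

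This span lies in $X_S=\overline{\operatorname{span}}\{1,h_I:I\in S\}$, which is complemented in $X$ by unconditionality. By (F3), $X_S$ is isomorphic to $X$. Its basis $\{1\}\cup\{\tilde h_I:I\in S\}$ is unconditional and democratic, with the given fundamental function. ∎

## 5. Orlicz and Lorentz function spaces

We give $L_\Phi$ the Luxemburg norm. After changing $\Phi$ near zero and normalizing, we may assume that it is strictly increasing and that $\Phi(1)=1$. Then $\Phi(1/\varphi(t))=1/t$.

In a Lorentz space with exponent $q$, integration of the distribution function gives
$$\|f\|\approx\|Pf\|_{\ell_q(\mathbb Z)},\qquad Pf(k)=2^k\varphi\big(|\{|f|>2^k\}|\big).\tag{9}$$
The same formula holds in $d(\omega,q)$ and $\ell_{p,q}$, with counting measure and the fundamental function of the unit vector basis.

**Lemma 6.** *In a Lorentz function space with exponent $q$, let $z_{i,k}$, for $1\le i\le N$ and $k\in\mathbb N$, be normalized and pairwise disjoint. There are $k_1,\dots,k_N$ such that*
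$$\Big\|\sum_{i=1}^Nz_{i,k_i}\Big\|\approx N^{1/q},$$
*with constants depending only on the space. The same holds in Lorentz sequence spaces if $\|z_{i,k}\|_\infty\to0$ as $k\to\infty$.*

*Proof.* In both cases, $Pz_{i,k}\to0$ coordinatewise as $k\to\infty$. For function spaces this is because the measures of the supports tend to zero. Choose the $k_i$ successively so that the sequences $Pz_{i,k_i}$ are arbitrarily close in $\ell_q$ to disjointly supported sequences. Monotonicity and subadditivity of $\varphi$ give
$$\max_iPz_{i,k_i}\le P\Big(\sum_iz_{i,k_i}\Big)\le\sum_iPz_{i,k_i}.$$
Now use (9). ∎

The next fact is essentially classical (compare [JMST]). We include a short proof.

**Lemma 7.** *An exceptional separable Orlicz or Lorentz space equals $L_2$, up to an equivalent norm.*

*Proof.* In an exceptional space the Haar system is unconditional. Fix $m$. For $I\in\mathcal D_m$ and $k\ge m$, consider
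$$H_m\sum_{J\in\mathcal D_k,\ J\subset I}h_J.$$
Let $z_{I,k}$ be its image under the equivalence with a disjoint sequence, normalized. These functions are pairwise disjoint. Lemma 1 for the Haar basis gives, uniformly in $m$, in finite sets $A$, and in the choice of the $k_I$,
$$\Big\|\sum_{k\in A}z_{I,k}\Big\|\approx|A|^{1/2},\qquad\Big\|\sum_{I\in\mathcal D_m}z_{I,k_I}\Big\|\approx H_m.\tag{10}$$

In the Lorentz case, Lemma 6 and the first relation give $q=2$. The second then gives $H_m\approx2^{m/2}$. By (9), $X=L_2$.

In the Orlicz case, put $N=2^m$. The modular is additive on disjoint functions. Hence the first relation gives constants $c,C>0$ such that, for each $I$, each of the inequalities
$$\int\Phi\big(cN^{-1/2}|z_{I,k}|\big)\le\frac1N<\int\Phi\big(CN^{-1/2}|z_{I,k}|\big)$$
fails for fewer than $N$ values of $k$. Choose $k_I$ satisfying both, and sum over $I$. By (10), $H_m\approx2^{m/2}$. Thus $\Phi(t)\approx t^2$ at infinity. ∎

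### Proof of Theorem B

By (F2), we may assume that the Boyd indices are nontrivial. For finite $A\subset\mathcal D$, write $n_j=|A\cap\mathcal D_j|$ and $\nu(A)=\|\sum_{I\in A}\tilde h_I\|$. We first compute $\nu(A)$; compare [GHM, HMN].

In an Orlicz space,
$$\nu(A)\approx\inf\Big\{t>0:\sum_jn_j2^{-j}\Phi(H_j/t)\le1\Big\}.\tag{11}$$
This follows from Lemma 2 and the inequalities $\Phi(\max x_j)\le\sum\Phi(x_j)\le\Phi(\sum x_j)$ for $x_j\ge0$.

In a Lorentz space,
$$\nu(A)\approx\Big(\sum_j\rho_j(n_j)^q\Big)^{1/q}.\tag{12}$$
To see this, let $f=\max_jH_j\chi_{E_j}$, where $E_j=\bigcup(A\cap\mathcal D_j)$. Then
$$\max_{j:H_j>2^k}\frac{2^k}{H_j}\rho_j(n_j)\le Pf(k)\le\sum_{j:H_j>2^k}\frac{2^k}{H_j}\rho_j(n_j).$$
By (1), the matrix on the right has bounded row and column sums. This gives the upper estimate in (12). For the lower estimate, associate to $j$ the integer $k$ with $2^k<H_j\le2^{k+1}$. By (1), each $k$ occurs boundedly many times.

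**Necessity.** The case $X=L_2$ is immediate. Otherwise, suppose that $X$ has a greedy basis with fundamental function $\psi$. Lemma 7 and Theorem A give a thick set $S$ with $\nu(A)\approx\psi(|A|)$ for finite $A\subset S$.

A set of $N$ intervals in $\mathcal D_j$ has $\nu=\rho_j(N)$. So, for a suitable $C$, we have $M_j\ge|S\cap\mathcal D_j|$ for all $j$. Hence $\psi$ is admissible. In the Lorentz case, applying (12) to $N$ intervals of $S$ from different generations also gives $\psi(N)\approx N^{1/q}$.

**Sufficiency.** Let $\psi$ be admissible, with $\psi(N)=N^{1/q}$ in the Lorentz case. The numbers $M_j$ are unbounded, so $\psi$ inherits from $\varphi$ the estimates
$$\frac{N'}N\psi(N)\lesssim\psi(N')\lesssim\Big(\frac{N'}N\Big)^\tau\psi(N)\qquad(N'\le N).\tag{13}$$

Whenever there is a $j$ with $2^m\le M_j<2^{m+1}$, let $j(m)$ be the least such $j$. Form $S$ by taking $2^m$ intervals from each $\mathcal D_{j(m)}$. This set is thick, because
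$$\sum_j2^{-j}M_j\le4\sum_m2^{m-j(m)}.$$

First suppose that $A\subset S$ has $N$ elements, all from generations with $M_j\ge N$. We claim that $\nu(A)\approx\psi(N)$. In the Lorentz case this follows from (12). In the Orlicz case,
$$2^{-j}\Phi\big(H_j/\rho_j(N)\big)=1/N.$$
Thus the sum in (11) is at most one at $t=C\psi(N)$ and at least one at $t=\psi(N)/C$. This proves the claim.

Now let $A\subset S$ be any set with $N$ elements. Its part in the generations $j(m)$ with $2^m\ge N$ has norm $\lesssim\psi(N)$, by the claim and (13). The remaining part has norm at most
$$C\sum_{2^m<N}\psi(2^m)\lesssim\psi(N).$$

For the lower bound, put $N'=\lceil N/3\rceil$. The generations $j(m)$ with $2^m<N'$ contain at most $2(N'-1)$ elements of $S$. So $A$ contains $N'$ elements to which the claim applies. Unconditionality gives $\nu(A)\gtrsim\psi(N')\gtrsim\psi(N)$.

Thus $(\tilde h_I)_{I\in S}$ is democratic, and Section 4 completes the proof. ∎

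### Proof of Corollary C

(1) Here $\rho_j(N)\approx N^{1/p}$. For $\psi(N)=N^{1/q}$ and any $C$, the numbers $M_j$ are bounded. So $\psi$ is not admissible.

(2) We have $\varphi(2^{-j})\approx2^{-j/p}L(j)$, where $L(j)=(\log^{(k-1)}j)^{a/p}$ for large $j$, and $\log^{(0)}j=j$. Since $L(j+1)/L(j)\to1$, any admissible $\psi$ must be equivalent to $N^{1/p}$.

Put $r_j=\lceil2\log_2j\rceil$ and $N=2^{j-r_j}$. Then $\rho_j(N)/N^{1/p}\approx L(r_j)/L(j)$, which tends to $0$ or $\infty$. So, for every $C$, we eventually have $2^{-j}M_j\le j^{-2}$. No $\psi$ is admissible.

(3) A convex function of the required order is $\Phi(t)=p\int_0^ts^{p-1}(1+\log^*s)\,ds$. Both spaces have both Boyd indices equal to $p$. Both satisfy
$$\varphi(2^{-j})\approx2^{-j/p}L(j),\qquad L(j)=(1+\log^*j)^{1/p}.$$
Now $L(r)\approx L(j)$ for $\log_2j\le r\le j$. So, for $\psi(N)=N^{1/p}$ and a suitable $C$, we have $2^{-j}M_j\ge1/(2j)$ for $j\geq1$. The series diverges.

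(4) Put $a=1/r$ and $b=1/p$. Define words in these two letters by
$$W_1=a,\qquad W_{k+1}=W_k\,a^kb^k\,W_k,$$
where powers denote repetition. Let $(x_i)$ be the limiting infinite word.

Let $\Phi_0(t)=t$ on $[0,1]$. Extend it continuously by powers so that $\Phi_0(2^{x_1+\dots+x_j})=2^j$. Then $\Phi(t)=\int_0^t\Phi_0(s)\,ds/s$ is convex and equivalent to $\Phi_0$. The exponents of $\Phi_0$ on $[1,\infty)$ are $p$ and $r$, and each occurs on arbitrarily long logarithmic intervals. Hence the Boyd indices are $p$ and $r$ [LT2, §2.b].

If $j$ is the length of $W_k$ and $m\le j$, then $\rho_j(2^m)\approx2^{y_m}$, where $y_m$ is the sum of the last $m$ letters of $W_k$. This sum does not depend on $k$, because $W_k$ is a suffix of $W_{k+1}$. Put $\psi(N)=2^{y_m}$ for $2^m\le N<2^{m+1}$. For a suitable $C$, we get $M_j=2^j$ for infinitely many $j$. So $\psi$ is admissible. ∎

## 6. Uniqueness

Let a space have a normalized 1-symmetric basis with unbounded fundamental function $\lambda$. Consider the following property.

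**(U)** No normalized block basis $(z_k)$ with $\|z_k\|_\infty\to0$ is democratic with fundamental function equivalent to $\lambda$.

**Theorem 8.** *Suppose that $Z_1,\dots,Z_d$ have property (U) and that their fundamental functions are all equivalent to $\lambda$. Every greedy basis of $Z=Z_1\oplus\dots\oplus Z_d$ splits into $d$ subfamilies, the $i$-th of which is either finite or equivalent to the unit vector basis of $Z_i$.*

*In particular, a space with property (U) has a unique greedy basis.*

*Proof.* Regard $Z$ as a sequence space on $\Gamma=\{1,\dots,d\}\times\mathbb N$.

**Step 1.** *If a normalized greedy basic sequence has fundamental function equivalent to $\lambda$, then every model $(u_n,v_n)$ of it in $Z$ satisfies $\inf_n\|u_nv_n\|_\infty>0$.*

Suppose not. After rescaling $v_n$, assume that $\int u_nv_n=1$. Since $\lambda$ is unbounded and $(u_n)$ is bounded in $Z$, the cardinality of $\{u_n>\eta\}$ is bounded independently of $n$, for each $\eta>0$.

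We can therefore choose $n_1<n_2<\cdots$ and finite sets $A_l\subset\Gamma$, successive in the second coordinate, such that
$$\int_{A_l}u_{n_l}v_{n_l}\ge\tfrac12,\qquad u_{n_l}\le1/l\ \text{ on }A_l.$$
Pass to a subsequence and shrink the sets so that they all lie in one component $\{i\}\times\mathbb N$, with the integrals at least $1/(2d)$. By Lemma 1, the block basis $(u_{n_l}\chi_{A_l})$ is equivalent to a subsequence of the given greedy sequence. After normalization, this contradicts (U).

Now let $(f_n)$ be a normalized greedy basis of $Z$, with its canonical model. Expanding the unit vector $e_\gamma$ in this basis and using unconditionality gives a constant $\kappa$ such that
$$1\le\sum_n|f_n(\gamma)g_n(\gamma)|\le\kappa\qquad(\gamma\in\Gamma).\tag{14}$$

**Step 2.** *The sequence $\|w_n\|_\infty$ does not tend to zero.*

Suppose that it does. For $\gamma\in\{1\}\times\mathbb N$, choose a finite set $F_\gamma$ on which the sum in (14) is at least $1/2$. Let $a^\gamma$ and $b^\gamma$ be the restrictions to $F_\gamma$ of $(|g_n(\gamma)|)_n$ and $(|f_n(\gamma)|)_n$. With $0/0=0$, put
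$$\pi_\gamma=\sum_na_n^\gamma b_n^\gamma w_n,\qquad z_\gamma=U(a^\gamma),\qquad z_\gamma^*=\pi_\gamma/z_\gamma.$$
Cauchy–Schwarz gives $z_\gamma^*\le V(b^\gamma)$. Also $\int z_\gamma z_\gamma^*=\int\pi_\gamma\ge1/2$. By (2), applied to multiples of $e_\gamma$ and $e_\gamma^*$, the family $(z_\gamma,z_\gamma^*)$ is a model of the unit vector basis of $Z_1$.

For every $N$,
$$\|\pi_\gamma\|_\infty\le\sum_{n\le N}|f_n(\gamma)g_n(\gamma)|+\kappa\sup_{n>N}\|w_n\|_\infty.$$
Each $f_ng_n$ is summable, so $\|\pi_\gamma\|_\infty\to0$ as $\gamma\to\infty$. This contradicts Step 1.

**Step 3.** *For every $\delta>0$, the subfamily indexed by $\mathcal N_\delta=\{n:\|w_n\|_\infty>\delta\}$ splits as in the theorem.*

We use a bounded multiplicity argument, as in [AADK, §6]. For $n\in\mathcal N_\delta$, choose $\gamma(n)$ with $w_n(\gamma(n))>\delta$. By (14), each point is chosen at most $\kappa/\delta$ times. Since $u_n$ and $v_n$ are uniformly bounded, $u_n(\gamma(n))\approx_\delta1$. Lemma 1 gives
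$$\Big\|\sum_{n\in\mathcal N_\delta}a_nf_n\Big\|\approx_\delta\Big\|\Big(\sum_{n\in\mathcal N_\delta}a_n^2e_{\gamma(n)}\Big)^{1/2}\Big\|_Z.$$

Split $\mathcal N_\delta$ according to the component containing $\gamma(n)$. The $i$-th part is a finite union of sets on which $n\mapsto\gamma(n)$ is injective. By symmetry of $Z_i$, the corresponding subfamily is finite or equivalent to the unit vector basis of $Z_i$.

**Conclusion.** By Step 2, some $\mathcal N_\delta$ is infinite. Step 3 and democracy then show that $(f_n)$ has fundamental function equivalent to $\lambda$. By Step 1, $\mathcal N_\delta=\mathbb N$ for some $\delta>0$. Apply Step 3 with this $\delta$. ∎

### Proof of Theorem D

We verify (U) in each case. Let $(z_k)$ be a normalized block basis with $\|z_k\|_\infty\to0$.

(1) By Lemma 6, for every $N$ some $N$ of the blocks have a sum of norm $\approx N^{1/q}$. But $\lambda(N)\approx s_N^{1/q}=o(N^{1/q})$ in $d(\omega,q)$, and $\lambda(N)\approx N^{1/p}$ in $\ell_{p,q}$.

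(2) The space $m_s^0$ is the completion of $c_{00}$ under the norm $\|Qz\|_\infty$, where
$$Qz(n)=\frac1{s_n}\max_{|A|=n}\sum_{i\in A}|z(i)|.$$
The map $Q$ is subadditive, each $Qz_k$ lies in $c_0$, and $Qz_k\to0$ coordinatewise. A gliding hump gives arbitrarily many blocks whose sum has norm at most $2$. But $\lambda(N)\approx N/s_N\to\infty$.

(3) We have $\sum_i\Phi(|z_k(i)|)=1$. Regular variation gives $\sum_i\Phi(t|z_k(i)|)\to t^q$ for each $t>0$. So a sum of $N$ sufficiently late blocks has norm close to $N^{1/q}$. On the other hand, $\lambda(N)=1/\Phi^{-1}(1/N)$ is equivalent to $N^{1/q}$ only if $\ell_\Phi=\ell_q$.

Theorem 8 now gives uniqueness in all three cases.

Finally, let $Z=\ell_{p,q}\oplus\ell_{p,r}$ with $1<q<r<p$. Both summands have fundamental function $N^{1/p}$, so the canonical basis of $Z$ is greedy.

The summands are of the form $d(\omega,q)$ and $d(\omega',r)$. Every infinite-dimensional closed subspace of $d(\omega,q)$ contains a complemented copy of $\ell_q$ [LT1, Proposition 4.e.3]. Hence the two summands have no isomorphic infinite-dimensional closed subspaces. In particular, the canonical basis of $Z$ is not symmetric.

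For any greedy basis of $Z$, both subfamilies given by Theorem 8 must be infinite. Otherwise $Z$ would be isomorphic to a finite-dimensional extension of one summand. Therefore every greedy basis of $Z$ is equivalent to a permutation of the canonical one.

Since $\ell_q$ is complemented in $Z$ and isomorphic to its square, $Z$ is isomorphic to $Z\oplus\ell_q$. The canonical basis of this last space is normalized and unconditional. It is not democratic, because $q\ne p$. ∎
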